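\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
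\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Pole removal and isotriviality]{Pole removal theorem and isotriviality of families with normal crossing discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective family of \(n\)-folds of general type over the complement of a simple normal crossing divisor in \(\P^N\) is birationally isotrivial if \(N>n\), however many components the divisor has. This answers a question of Viehweg and Zuo whenever the base has larger dimension than the fibers.

The proof removes the logarithmic poles from Viehweg--Zuo sheaves. As a further application, let \(D\) be a simple normal crossing divisor with sufficiently ample components on a smooth projective variety \(Y\) of dimension greater than \(n\). If \(Y\setminus D\) carries such a family of maximal variation, then \(Y\) itself is of general type.
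\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we show that the discriminant of a varying family of varieties of general type often cannot have normal crossings. All of the results come from one technical statement, which we call the pole removal theorem. We work over \(\C\). A \textit{family of \(n\)-folds of general type} is a surjective morphism \(f:X\to Y\) of smooth projective varieties, with connected fibers, whose general fiber is of general type and has dimension \(n\ge1\). Its variation \(\Var(f)\) is the dimension of the image of the rational map from \(Y\) to the moduli space of canonical models. We say that \(f\) is \textit{smooth in codimension one} over an open set \(U\subset Y\) if it is smooth over \(U\setminus Z\) for a closed subset \(Z\subset Y\) of codimension at least \(2\). Any smooth projective family of connected varieties of general type over \(U\) has a compactification of this kind.

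Which varieties \(U\) carry a smooth family with \(\Var(f)>0\)? The general obstructions come from hyperbolicity. By work of Viehweg--Zuo \cite{VZ02}, Campana--P\u aun \cite{CP19} and Popa--Schnell \cite{PS17}, maximal variation forces \(U\) to be of log general type. By Taji \cite{Taji16} and Wei--Wu \cite{WW22}, the variation is zero when \(U\) is special. Viehweg and Zuo also excluded some bases that are of log general type.

\begin{thm}[{\cite[Theorems 0.1 and 0.2]{VZ02}}]
\label{thm: VZ}
Let \(D\) be a simple normal crossing divisor on \(Y\), and consider a smooth family of canonically polarized manifolds over \(Y\setminus D\).
\begin{enumerate}
\item If \(Y=\P^N\) and \(D\) consists of at most \(N+1\) hyperplanes and fewer than \(N\) further components, then the family is isotrivial.
\item If \(Y\) is an abelian variety and \(D\) has fewer than \(\dim Y\) components, then the variation is not maximal.
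\end{enumerate}
\end{thm}

Right after these statements, they ask whether the bound on the number of components is needed. For projective space, the question reads as follows.

\begin{ques}[Viehweg--Zuo]
\label{ques: VZ}
Let \(D\subset\P^N\) be any simple normal crossing divisor, with \(N\ge2\). Is every smooth family of canonically polarized manifolds over \(\P^N\setminus D\) isotrivial?
\end{ques}

Since \(\pi_1(\P^N\setminus D)\) is abelian, the answer is yes when the fibers satisfy the infinitesimal Torelli theorem. A positive answer in general is predicted by the conjectural topological hyperbolicity of moduli spaces, which L\"u--Sun--Zuo \cite{LSZ} proposed and established in a weak form for certain elliptic surfaces. The usual notions of hyperbolicity give no information here. For instance, the complement of \(2N+1\) hyperplanes in general position, the first arrangement not covered by Theorem \ref{thm: VZ}, is Kobayashi hyperbolic \cite{Green77}.

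The hyperbolicity results above rest on the construction of positive subsheaves in tensor powers of \(\Omega_Y(\log D)\), known as Viehweg--Zuo sheaves. Our main technical result produces such a subsheaf with no poles along \(D\).

\begin{thm}[Pole Removal Theorem]
\label{thm: pole removal}
Let \(Y\) be a smooth projective variety of dimension \(m\ge1\), and let \(n\ge1\). There is a nef divisor \(H_0\) on \(Y\), depending only on \(Y\) and \(n\), with the following property.

Let \(D=D_1+\dots+D_\ell\) be a simple normal crossing divisor such that each \(D_i-H_0\) is ample. Let \(f:X\to Y\) be a family of \(n\)-folds of general type, smooth in codimension one over \(Y\setminus D\). Assume that
\[
\min\{n,\ell\}<m.
\]
\begin{enumerate}
\item If \(\Var(f)>0\) and \(H\) is an ample divisor, then for some \(1\le b\le n\) there is a nonzero subsheaf \(\I\subset\Sym^b\Omega_Y\) with \(c_1(\I)\cdot H^{m-1}>0\).
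\item If \(\Var(f)=m\), then \(\I\) can be chosen with big determinant.
\end{enumerate}
If \(Y\) is a product of projective spaces and abelian varieties, one can take \(H_0=0\).
\end{thm}

Our first application answers Question \ref{ques: VZ} for fibers of dimension less than \(N\). The fibers need not be canonically polarized or minimal.

\begin{thm}
\label{thm: projective space}
Let \(D\subset\P^N\) be a simple normal crossing divisor, and let \(f:X\to\P^N\) be a family of \(n\)-folds of general type, smooth in codimension one over \(\P^N\setminus D\). If \(n<N\), then \(\Var(f)=0\). In particular, every smooth family of canonically polarized manifolds of dimension less than \(N\) over \(\P^N\setminus D\) is isotrivial.
\end{thm}

We do not settle Question \ref{ques: VZ} in the range \(2\le N\le n\); see Remark \ref{rmk: range}. Theorem \ref{thm: projective space} also bounds from below the size of the locus where a discriminant has bad singularities.

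\begin{cor}
\label{cor: singularities}
Let \(f:X\to\P^N\) be a family of \(n\)-folds of general type with \(n<N\) and \(\Var(f)>0\). The locus where the divisorial part of the discriminant of \(f\) fails to have simple normal crossings is nonempty, and has codimension at most \(n+1\) in \(\P^N\).
\end{cor}

On an arbitrary base, Viehweg hyperbolicity says that \(K_Y+D\) is big when the variation is maximal. The next theorem says that a sufficiently ample normal crossing boundary can be dropped from this conclusion.

\begin{thm}
\label{thm: general base}
Let \(Y\), \(D\) and \(f\) be as in Theorem \ref{thm: pole removal}, with \(\min\{n,\ell\}<\dim Y\).
\begin{enumerate}
\item If \(\Var(f)=\dim Y\), then \(K_Y\) is big.
\item If \(-K_Y\) is nef, then \(\Var(f)=0\).
\end{enumerate}
\end{thm}

For example, on an abelian variety of dimension greater than \(n\), part (2) applies to every simple normal crossing divisor with ample components. When \(D\) is smooth and \(\dim Y\ge2\), the theorem applies to fibers of any dimension. One may view it as a counterpart for moduli of Nori's theorem \cite{Nori83} that removing an ample divisor with mild singularities changes the fundamental group very little.

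\subsubsection*{\textnormal{\textbf{What is new.}}}

Theorem \ref{thm: VZ} is proved by showing that \((Y,D)\) has too few symmetric logarithmic differentials to support a Viehweg--Zuo sheaf. This fails once \(D\) has many components. We use instead a higher cohomology class on the total space, with coefficients in \(\Sym^j\Omega_Y(\log D)\) for some \(j\le n\). The obstructions to removing its poles involve at most \(n\) components of \(D\) at a time, and Akizuki--Nakano vanishing kills them if \(n<\dim Y\).

Higher cohomology is sensitive to subsets of codimension \(2\), which are normally discarded in this subject. Nor can we make \(f\) log smooth by blowing up \(Y\), since this destroys the hypothesis on \(D\). We therefore construct the class on an arbitrary compactification, by a depth estimate on the logarithmic cotangent bundle.

\subsubsection*{\textnormal{\textbf{Overview of the paper.}}}

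The proof of Theorem \ref{thm: pole removal} has three ingredients:
\begin{enumerate}[(1)]
\item A non-vanishing theorem on the total space
\item Positivity of the relative log canonical divisor
\item A Koszul resolution of \(\Sym^j\Omega_Y(\log D)\)
\end{enumerate}
Sections \ref{sec: nonvanishing} and \ref{sec: positivity} treat the first two. Section \ref{sec: proofs} combines them with the third and proves the statements above. Section \ref{sec: examples} discusses the hypotheses.

\section{Non-vanishing theorem}
\label{sec: nonvanishing}

The use of Akizuki--Nakano vanishing on the total space of a family goes back to Migliorini \cite{Migliorini95} and Kov\'acs \cite{Kovacs02}. We combine it with a Koszul complex on the cotangent bundle of the base. This complex, and the idea of controlling the support of a distinguished section of its cohomology, are due to Popa--Schnell \cite{PS14, PS17}, and to Wei \cite{Wei20} in the logarithmic setting.

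\subsection{Logarithmic Akizuki--Nakano vanishing}
\label{subsec: vanishing}

Let \(W\) be a smooth projective variety of dimension \(d\), let \(G\) be a reduced simple normal crossing divisor, and let \(A\) be a \(\Q\)-divisor whose fractional part is supported on \(G\). Set
\[
\F^p:=\Omega_W^p(\log G)(-\lceil A\rceil),\qquad \G^p:=\Omega_W^p(\log G)(\lceil A\rceil-G),
\]
so that \(\G^{d-p}\cong(\F^p)^\vee\otimes\w_W\). Only the line bundle \(\O_W(\lceil A\rceil)\) and the divisor \(\lceil A\rceil-A\) matter, so we may pull \(A\) back by any morphism whose image is not contained in \(G\). We use the following form of the vanishing theorem of Esnault--Viehweg \cite{EV92}.

\begin{thm}[{\cite[Section 2.1]{AMPW}}]
\label{thm: AN}
\leavevmode
\begin{enumerate}
\item If \(A\) is ample, then \(H^q(W,\F^p)=0\) for \(p+q<d\).
\item If \(A\) is ample relative to a morphism \(h:W\to Y\), then \(R^qh_*\G^p=0\) for \(p+q>d\).
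\end{enumerate}
\end{thm}

Here (1) is the Serre dual of (2) for \(Y\) a point.

Now let \(D\) be a simple normal crossing divisor on a smooth projective variety \(Y\) of dimension \(m\). Let \(f:X\to Y\) be a family of \(n\)-folds of general type, smooth over \(Y\setminus(D\cup Z)\), where \(Z\) is closed of codimension at least \(2\). After blowing up \(X\) over \(D\), the reduced preimage \(E\) of \(D\) is a simple normal crossing divisor. We fix canonical divisors and put
\[
B:=K_X+E-f^*(K_Y+D),\qquad d:=n+m.
\]

\begin{defn}
A \textit{model} \((W,G,A)\) of \(f\) is a triple as above with a birational morphism \(\nu:W\to X\), such that \(\nu^{-1}(E)\subset G\), the divisor \(A\) is ample relative to \(h:=f\circ\nu\), and \(\lceil A\rceil\le\nu^*B\).
\end{defn}

Note that \((W,G)\) may degenerate over divisors of \(Y\) other than \(D\). The point of the next theorem is that only \(D\) appears in its conclusion.

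\begin{thm}[Non-vanishing]
\label{thm: nonvanishing}
For every model \((W,G,A)\) of \(f\), there is an integer \(0\le j\le n\) such that
\[
H^j\left(W,\F^{n-j}\otimes h^*\Sym^j\Omega_Y(\log D)\right)\neq0.
\]
\end{thm}

The rest of this section contains the proof.

\subsection{Singular logarithmic cotangent vectors}

Let \(\pi:T\to Y\) be the total space of \(\Omega_Y(\log D)\). It is smooth of dimension \(2m\), and we denote its zero section by \(0_Y\). Consider the closed subset
\[
S:=\left\{(y,\xi)\in T: h^*\xi=0\text{ in }\Omega_W(\log G)|_x\text{ for some }x\in h^{-1}(y)\right\}.
\]
The following is a logarithmic version of Kashiwara's estimate \cite{Kashiwara76}.

\begin{lem}
\label{lem: dimension}
We have \(\dim S\le m\) and \(\dim\left(S\cap\pi^{-1}(D)\right)\le m-1\).
\end{lem}

\begin{proof}
First, let \(\varphi:P\to Q\) be any morphism of smooth varieties. The covectors on \(Q\) whose pullback vanishes at some point of \(P\) form a set of dimension at most \(\dim Q\). Indeed, by generic smoothness, \(P\) is a finite union of smooth locally closed subsets, each of which maps submersively onto a smooth locally closed subset of \(Q\). The covectors in question lie in the conormal bundles of these images.

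Cover \(W\) by finitely many locally closed sets \(O\) of the following kind. The set \(O\) is open in an open stratum of \((W,G)\), and the components of \(G\) containing it have equations \(x_i\), \(i\in I\). Its image lies in an open subset \(O'\) of an open stratum of \((Y,D)\), and the components of \(D\) containing \(O'\) have equations \(t_k\), \(k\in J\). Since \(h^{-1}(D)\subset G\), we have
\[
h^*t_k=u_k\prod_{i\in I}x_i^{a_{ik}}
\]
with \(u_k\) invertible along \(O\). Define
\[
\varphi:O\times\Gm^I\to O'\times\Gm^J,\qquad (x,z)\mapsto\Big(h(x),\big(u_k(x)\textstyle\prod_i z_i^{a_{ik}}\big)_{k\in J}\Big).
\]
For \(x\in O\), we have \(\Omega_W(\log G)|_x=T_x^*O\oplus\bigoplus_i\C\, d\log x_i\). Sending \(d\log x_i\) to \(d\log z_i\) identifies this with the cotangent space of \(O\times\Gm^I\) at \((x,z)\). In the same way,
\[
T^*(O'\times\Gm^J)\cong\pi^{-1}(O')\times\Gm^J.
\]
These identifications carry \(h^*\) to \(\varphi^*\).

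Let \(\widetilde S_O\) be the set of covectors annihilated somewhere by \(\varphi^*\). By the first paragraph, \(\dim\widetilde S_O\le\dim O'+|J|=m\). Its projection to \(\pi^{-1}(O')\) is the part of \(S\) coming from points of \(O\), which proves the first bound. Moreover, \(\widetilde S_O\) is stable under translation of the second factor by the image of the homomorphism \(\Gm^I\to\Gm^J\) with matrix \((a_{ik})\). If \(O'\subset D\), this matrix is nonzero. All fibers of the projection then have positive dimension, which proves the second bound.
\end{proof}

\subsection{Depth of the Koszul complex}

Let \(h_T:W_T:=W\times_YT\to T\) be the projection; we omit pullbacks to \(W_T\) from the notation. The tautological section of \(\pi^*\Omega_Y(\log D)\) gives a section \(\xi\) of \(\Omega_W(\log G)\) on \(W_T\). Wedge product with \(\xi\) defines the complex
\[
K_W^\bullet:=\left[\F^0\to\F^1\to\dots\to\F^d\right]\otimes\w_Y(D)^{-1},
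\]
placed in degrees \(-d,\dots,0\). Set
\[
\cC:=Rh_{T*}K_W^\bullet,\qquad \N:=\cH^0(\cC).
\]
A Koszul complex is exact where its defining section is nonzero, so \(\cC\) is supported on \(S\).

\begin{lem}
\label{lem: depth}
The complex \(\cC\) has no cohomology in negative degrees. For a closed subset \(\Sigma\subset T\), the following hold.
\begin{enumerate}
\item If \(\dim\Sigma\le m-1\), no nonzero local section of \(\N\) is supported on \(\Sigma\).
\item If \(\dim\Sigma\le m-2\), every section of \(\N\) over \(T\setminus\Sigma\) extends uniquely to \(T\).
\end{enumerate}
\end{lem}

\begin{proof}
By Grothendieck duality,
\[
\cC^\vee:=\RHom(\cC,\O_T)\cong Rh_{T*}\left(\left[\G^0\to\dots\to\G^d\right]\otimes\O_Y(D)\right)[n],
\]
where \(\G^p\) is placed in degree \(p\). Theorem \ref{thm: AN} (2) and flat base change show that \(\cC^\vee\) lives in degrees at most \(d-n=m\). Since \(T\) is smooth, the local cohomology complex \(R\underline\Gamma_\Sigma\O_T\) lives in degrees at least \(2m-\dim\Sigma\). From
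\[
R\underline\Gamma_\Sigma\,\cC\cong\RHom\left(\cC^\vee,R\underline\Gamma_\Sigma\O_T\right)
\]
we obtain
\begin{equation}
\label{eqn: depth}
\cH^i_\Sigma(\cC)=0\quad\text{for }i<m-\dim\Sigma.
\end{equation}
Taking \(\Sigma=S\) and using Lemma \ref{lem: dimension} proves the first assertion. It follows that \(\cH^0_\Sigma(\N)=\cH^0_\Sigma(\cC)\) and \(\cH^1_\Sigma(\N)\subset\cH^1_\Sigma(\cC)\) for every \(\Sigma\). Hence \eqref{eqn: depth} gives (1) and (2).
\end{proof}

\subsection{Proof of the non-vanishing theorem}

The complex \(K_W^\bullet\) is equivariant for the scaling action on \(T\), if we give weight \(1\) to the fiberwise linear functions on \(T\) and weight \(d-p\) to \(\F^p\). Only the last term contributes in weight zero. Thus, for every open set \(U\subset Y\),
\begin{equation}
\label{eqn: weight zero}
H^0(\pi^{-1}(U),\N)_0=H^0\left(h^{-1}(U),\F^d\otimes h^*\w_Y(D)^{-1}\right).
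\end{equation}
In particular, a global section of \(\N\) of weight zero is zero as soon as it vanishes over a dense open subset of \(Y\).

\textit{Step 1. A distinguished section.} On \(X\times_YT\), form the analogous Koszul complex \(K_X^\bullet\) with terms \(\Omega_X^p(\log E)(-B)\otimes\w_Y(D)^{-1}\). Its last term is the trivial bundle, so the constant section \(1\) defines a hypercohomology class of degree zero. Pullback of logarithmic forms and the inequality \(\lceil A\rceil\le\nu^*B\) give a morphism \(\nu^*K_X^\bullet\to K_W^\bullet\). Let
\[
\sigma\in\mathbb H^0(T,\cC)=H^0(T,\N)
\]
be the image of the class of \(1\). It has weight zero, and it is nonzero by \eqref{eqn: weight zero}.

\textit{Step 2. The section \(\sigma\) is supported on \(0_Y\).} Over \(Y\setminus(D\cup Z)\) the morphism \(f\) is smooth, so \(K_X^\bullet\) is exact there away from the zero section. Hence the restriction of \(\sigma\) to \(T\setminus(0_Y\cup\pi^{-1}(Z))\) is supported on \(S\cap\pi^{-1}(D)\). By Lemmas \ref{lem: dimension} and \ref{lem: depth} (1), this restriction is zero.

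Put \(\Sigma:=0_Y\cap\pi^{-1}(Z)\), so that \(\dim\Sigma\le m-2\). On \(T\setminus\Sigma\), the closed sets \(0_Y\) and \(\pi^{-1}(Z)\) are disjoint. There we can write uniquely \(\sigma=\sigma'+\sigma''\), with \(\sigma'\) supported on \(0_Y\) and \(\sigma''\) on \(\pi^{-1}(Z)\). By Lemma \ref{lem: depth} (2), \(\sigma''\) extends to \(T\). The extension has weight zero, because the decomposition and the extension are unique. It vanishes over \(Y\setminus Z\), so it is zero by \eqref{eqn: weight zero}.

\textit{Step 3. Local cohomology along the zero section.} Let \(0_W:=h_T^{-1}(0_Y)\). By Step 2 and Lemma \ref{lem: depth}, the group
\[
H^0_{0_Y}(T,\N)=\mathbb H^0_{0_Y}(T,\cC)=\mathbb H^0_{0_W}(W_T,K_W^\bullet)
\]
is nonzero in weight zero. The local cohomology of \(\O_{W_T}\) along \(0_W\) is concentrated in degree \(m\), where it equals
\[
\bigoplus_{j\ge0}h^*\left(\Sym^j\Omega_Y(\log D)\otimes\w_Y(D)\right),
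\]
the \(j\)-th summand having weight \(-m-j\). The term \(\F^p\) paired with the \(j\)-th summand has weight \(d-p-m-j\), which vanishes exactly when \(p=n-j\). It then sits in degree \((p-d)+m=-j\). The hypercohomology spectral sequence therefore filters the weight zero part of the group above by subquotients of
\[
H^j\left(W,\F^{n-j}\otimes h^*\Sym^j\Omega_Y(\log D)\right),\qquad 0\le j\le n.
\]
One of these groups must be nonzero. This proves Theorem \ref{thm: nonvanishing}.

\section{Positivity of the relative log canonical divisor}
\label{sec: positivity}

We keep the notation of Section \ref{subsec: vanishing}. The results of this section are variants of known positivity statements. We give proofs because we need them on all of \(X\), and without increasing the dimension of the fibers.

\subsection{Sections from stable reduction}

We recall two facts on stable varieties. First, by the projectivity of their moduli \cite{KP17, Kollar23}, there are smooth projective varieties \(Y'\) and \(M\), a generically finite surjection \(Y'\to Y\), a surjection \(Y'\to M\), and a stable family \(\mathcal X\to M\) of maximal variation, with the following properties. We have \(\dim M=\Var(f)\), and the generic fiber of
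\[
g:X':=\mathcal X\times_MY'\to Y'
\]
is the canonical model of the generic fiber of \(X\times_YY'\to Y'\). Stability is preserved when \(Y'\) is blown up, and it implies that \((X',g^*Q)\) is log canonical over the generic point of any prime divisor \(Q\subset Y'\). Second, \(K_{\mathcal X/M}\) is big, by Koll\'ar \cite{Kollar87}; see \cite[Section 2.5]{PX17} for this formulation.

The next lemma transfers this positivity to \(B\). For related comparisons of relative logarithmic pluricanonical forms under base change, see \cite[Section 3]{VZ02} and \cite[Section 2]{Park22}.

\begin{lem}
\label{lem: sections}
If \(\Var(f)=m\), then \(B\) is big. If \(\Var(f)>0\), there are an integer \(k>0\), a nonzero section \(s\in H^0(X,kB)\) and a nonconstant function \(\phi\in\C(Y)\) such that \(\phi s\in H^0(X,kB)\).
\end{lem}

\begin{proof}
Let \(\rho:\widetilde X\to X\) be the normalization of \(X\) in \(\C(X')=\C(X)\otimes_{\C(Y)}\C(Y')\). For \(k\) sufficiently divisible, a nonzero section \(s'\) of \(kK_{X'/Y'}\) is a relative \(k\)-canonical form, hence a rational section of \(k\rho^*B\). We claim that it is regular.

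For a divisorial valuation \(v=c\cdot\ord_P\) and a rational \(k\)-canonical form \(\alpha\), put
\[
a_v(\alpha):=c\,(\ord_P(\alpha)+k).
\]
By the Riemann--Hurwitz formula, this number does not change when \(\alpha\) is pulled back to a finite extension and \(v\) is extended to it.

Let \(v=\ord_P\) for a prime divisor \(P\subset\widetilde X\). If \(P\) dominates \(Y\), then \(s'\) is regular along \(P\), because the generic fiber and its canonical model have the same pluricanonical sections. Suppose \(P\) does not dominate \(Y\). Let \(e\) be the ramification index of \(\rho\) along \(P\), and let \(\beta\) generate \(\w_Y(D)\) at the center of \(v\). We must show that
\begin{equation}
\label{eqn: order}
a_v(s'\otimes\beta^k)\ge\begin{cases}0&\text{if }\rho(P)\subset E,\\ ke&\text{otherwise.}\end{cases}
\end{equation}
The restriction \(w\) of \(v\) to \(\C(Y')\) is divisorial. After blowing up \(Y'\), its center is a prime divisor \(Q\). Let \(\beta'\) generate \(\w_{Y'}(Q)\) at the generic point of \(Q\). Since \((X',g^*Q)\) is log canonical over that point, \(a_v(s'\otimes\beta'^k)\ge0\). As \(a_w(\beta')=0\), we get
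\[
a_v(s'\otimes\beta^k)\ge k\,w(\beta/\beta')=k\,a_w(\beta).
\]
The restriction of \(v\) to \(\C(Y)\) has the form \(ec\cdot\ord_R\), for a positive integer \(c\) and a prime divisor \(R\) over \(Y\). So \(a_w(\beta)\) is \(ec\) times the log discrepancy of \(R\) with respect to \((Y,D)\). This log discrepancy is always nonnegative. If \(\rho(P)\not\subset E\), the center of \(R\) is not contained in \(D\), and the log discrepancy is at least \(1\). This proves \eqref{eqn: order} and the claim.

If \(\Var(f)=m\), then \(K_{X'/Y'}\) is big. By the claim, \(\rho^*B\) is big, and so is \(B\).

If \(\Var(f)>0\), the bigness of \(K_{\mathcal X/M}\) gives nonzero sections \(s'\) and \(\phi's'\) of some \(kK_{X'/Y'}\), with \(\phi'\in\C(Y')\) nonconstant. Let \(\chi\) be the characteristic polynomial of \(\phi'\) over \(\C(Y)\), and let \(s\) be the norm of \(s'\) under \(\rho\). For every \(t\in\C\), the norm of \((t-\phi')s'\) is \(\chi(t)s\), which is therefore a section of \(k(\deg\rho)B\). Since \(\phi'\) is transcendental over \(\C\), some coefficient of \(\chi\) is nonconstant. We take \(\phi=\chi(t)\) for general \(t\).
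\end{proof}

\subsection{Choice of a model}

\begin{lem}
\label{lem: model}
Assume \(\Var(f)>0\). Fix an ample divisor \(H\) on \(Y\) and a rational number \(\epsilon>0\). There are a model \((W,G,A)\) of \(f\), a \(\Q\)-divisor \(\Theta\) on \(Y\), and an open set \(Y_1\subset Y\) with complement of codimension at least \(2\), such that:
\begin{enumerate}[(a)]
\item \(A+\epsilon h^*H\) is ample.
\item Over \(Y_1\), the divisor \(A-h^*\Theta\) is \(\Q\)-linearly equivalent to the restriction of an ample \(\Q\)-divisor on \(W\).
\item \(\Theta\cdot H^{m-1}>0\). If \(\Var(f)=m\), then \(\Theta\) is ample and \(Y_1=Y\).
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that \(\Var(f)=m\), so that \(B\) is big. By Kodaira's lemma, there are a log resolution \(\nu:W\to X\) and an effective \(\Q\)-divisor \(\Gamma\) such that \(A:=\nu^*B-\Gamma\) is ample and the support \(G\) of \(\Gamma+\nu^*E\) has simple normal crossings. We take for \(\Theta\) a small positive multiple of \(H\).

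Otherwise, let \(k\), \(s\), \(\phi\) be as in Lemma \ref{lem: sections}. Let \(Y_1\) be the domain of \(\phi:Y\dashrightarrow\P^1\), and let \(\Lambda\ne0\) be the polar divisor of \(\phi\). Since \(B\) is big on the general fiber, \(B+cf^*H\) is big for some integer \(c>0\). Choose \(\nu\) such that \(\phi\circ h\) is a morphism, and let \(L:=(\phi\circ h)^*(\infty)\). Then \(L\) is nef and equals \(h^*\Lambda\) over \(Y_1\). After blowing up further, we can write
\[
k\nu^*B\sim L+\Gamma_1,\qquad \nu^*B+ch^*H\sim_\Q A_2+\Gamma_2,
\]
where \(A_2\) is ample, \(\Gamma_1\) and \(\Gamma_2\) are effective, and the support \(G\) of \(\Gamma_1+\Gamma_2+\nu^*E\) has simple normal crossings. For a small rational number \(t>0\), put
\begin{align*}
A&:=\nu^*B-\tfrac{1-t}{k}\Gamma_1-t\Gamma_2\ \sim_\Q\ \tfrac{1-t}{k}L+tA_2-tc\,h^*H,\\
\Theta&:=\tfrac{1-t}{k}\Lambda-tcH.
\end{align*}
Then \(\lceil A\rceil\le\nu^*B\), and (a)--(c) follow from these formulas.
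\end{proof}

\subsection{From cohomology classes to positive subsheaves}

We now show that a nonzero class of total degree \(n\) forces positivity of its coefficient bundle. This plays the role of Zuo's negativity theorem for kernels of Kodaira--Spencer maps \cite{Zuo00}.

\begin{lem}
\label{lem: restriction}
Let \((W,G,A)\) be a triple as in Theorem \ref{thm: AN}. Let \(h:W\to Y\) be a surjection of relative dimension \(n\) onto a smooth projective variety, with \(A\) ample relative to \(h\). Let \(p+q=n\) and \(\K:=R^qh_*\F^p\).
\begin{enumerate}
\item The sheaf \(\K\) is torsion free, and \(H^q(W,\F^p\otimes h^*\E)=H^0(Y,\K\otimes\E)\) for every vector bundle \(\E\) on \(Y\).
\item If \(W\) and all strata of \(G\) are smooth over an open set \(V\subset Y\), then the natural map
\[
\K|_V\to\cH:=R^qh_*\left(\Omega^p_{W/Y}(\log G)(-\lceil A\rceil)\right)\Big|_V
\]
is injective.
\end{enumerate}
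\end{lem}

\begin{proof}
By duality, \(Rh_*\F^p\cong\RHom(Rh_*\G^{d-p},\w_Y)[-n]\). By Theorem \ref{thm: AN} (2), \(Rh_*\G^{d-p}\) lives in degrees at most \(p\). Hence \(R^ih_*\F^p=0\) for \(i<q\), and \(\K\cong\mathcal Hom(R^ph_*\G^{d-p},\w_Y)\). This proves (1).

Over \(V\), the kernel of \(\Omega_W^p(\log G)\to\Omega^p_{W/Y}(\log G)\) is filtered by the bundles \(h^*\Omega_Y^i\otimes\Omega_{W/Y}^{p-i}(\log G)\) with \(i\ge1\). After twisting by \(-\lceil A\rceil\), their \(q\)-th direct images vanish by Theorem \ref{thm: AN} (1) on the fibers, since \(p-i+q<n\). This proves (2).
\end{proof}

\begin{prop}
\label{prop: subsheaf}
Let \((W,G,A)\) be as in Lemma \ref{lem: model}, and let \(\E\) be a vector bundle on \(Y\). Suppose \(H^q(W,\F^p\otimes h^*\E)\ne0\) for some \(p+q=n\). Then \(\E\) has a nonzero subsheaf \(\I\) with \(c_1(\I)\cdot H^{m-1}>0\), whose determinant is big if \(\Var(f)=m\).
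\end{prop}

\begin{proof}
Let \(\eta\) be a nonzero class. Choose a dense open set \(V\) as in Lemma \ref{lem: restriction} (2), on which \(\cH\) is locally free and compatible with base change. By that lemma, \(\eta\) defines a nonzero map \(\cH^\vee\to\E|_V\). Shrinking \(V\), we may assume that its image is a subbundle, of rank \(r>0\). Let \(\I\subset\E\) be the saturated subsheaf extending this image.

Let \(\gamma:C\to Y_1\) be a nonconstant morphism from a smooth projective curve whose image meets \(V\). Let \(\I_C\subset\gamma^*\E\) be the subbundle that agrees with \(\gamma^*\I\) over \(\gamma^{-1}(V)\). We claim that
\begin{equation}
\label{eqn: slope}
\deg\I_C\ge r\deg\gamma^*\Theta.
\end{equation}
It suffices to show that \(\deg\mathcal Q>\deg\gamma^*\Theta\) for every such \(\gamma\) and every quotient line bundle \(\mathcal Q\) of \(\I_C\). Indeed, applied to all finite covers of \(C\), this shows that the \(\Q\)-twist of \(\I_C\) by \(-\gamma^*\Theta\) is nef.

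Let \(W_C\) be a log resolution of the normalized main component of \(W\times_YC\), obtained by blowing up only over \(C\setminus\gamma^{-1}(V)\). Denote the projections by \(u:W_C\to W\) and \(h_C:W_C\to C\). We arrange that the union \(G_C\) of \(u^{-1}(G)\) and the fibers over \(C\setminus\gamma^{-1}(V)\) has simple normal crossings. The morphism \(W\times_YC\to W\) is finite. So by Lemma \ref{lem: model} (b), there is an effective exceptional \(\Q\)-divisor \(\Xi\), supported on these fibers, such that
\[
A_C-h_C^*\gamma^*\Theta\ \text{ is ample},\qquad\text{where }A_C:=u^*A-\Xi.
\]
Define \(\F_C^p\) and \(\K_C\) from \((W_C,G_C,A_C)\) as before. We have \(\lceil A_C\rceil\le u^*\lceil A\rceil\), with equality over \(\gamma^{-1}(V)\). Hence \(\eta\) pulls back to a class
\[
\eta_C\in H^q(W_C,\F_C^p\otimes h_C^*\gamma^*\E)=H^0(C,\K_C\otimes\gamma^*\E),
\]
which has the same restriction as \(\eta\) to each fiber over \(\gamma^{-1}(V)\). By Lemma \ref{lem: restriction} for \(h_C\) and the definition of \(\I\), the section \(\eta_C\) lies in \(\K_C\otimes\I_C\), and its image in \(\K_C\otimes\mathcal Q\) is nonzero. Thus
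\[
H^q(W_C,\F_C^p\otimes h_C^*\mathcal Q)\ne0.
\]
If \(\deg\mathcal Q\le\deg\gamma^*\Theta\), then \(A_C-h_C^*\mathcal Q\) is ample. This contradicts Theorem \ref{thm: AN} (1), since \(p+q=n<\dim W_C\). We have proved \eqref{eqn: slope}.

Take \(C\) to be a general complete intersection of members of a very ample multiple of \(H\). Then \(C\subset Y_1\) and \(\I_C=\I|_C\), so \(c_1(\I)\cdot H^{m-1}>0\).

If \(\Var(f)=m\), then \(Y_1=Y\) and \(\Theta\) is ample. Choose a resolution \(\mu:\widetilde Y\to Y\), an isomorphism over \(V\), on which \(\I|_V\) extends to a subbundle \(\widetilde\I\subset\mu^*\E\). By \eqref{eqn: slope}, the class \(c_1(\widetilde\I)-r\mu^*\Theta\) is nonnegative on every curve meeting \(V\). It is therefore pseudo-effective by \cite{BDPP}. So is its pushforward \(c_1(\I)-r\Theta\), and \(\det\I\) is big.
\end{proof}

\section{Proofs}
\label{sec: proofs}

\subsection{Proof of Theorem \ref{thm: pole removal}}

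We first define \(H_0\). For each \(0\le b\le n\), resolve the dual of \(\Sym^b\Omega_Y\) by direct sums of line bundles, and dualize. This gives a possibly infinite exact sequence
\begin{equation}
\label{eqn: right resolution}
0\to\Sym^b\Omega_Y\to\mathcal L_b^0\to\mathcal L_b^1\to\cdots,
\end{equation}
in which each \(\mathcal L_b^i\) is a finite direct sum of line bundles. Let \(\mathcal S\) be the finite set of summands that occur with \(i\le2n\). Choose a nef divisor \(H_0\) such that \(H_0-L\) is nef for all \(L\in\mathcal S\).

On \(\P^N\), the Euler sequence gives, for \(b\ge1\),
\[
0\to\Sym^b\Omega_{\P^N}\to\O(-b)^{\oplus\binom{N+b}{N}}\to\O(1-b)^{\oplus\binom{N+b-1}{N}}\to0.
\]
On an abelian variety, \(\Sym^b\Omega_Y\) is trivial. For a product of such varieties, direct sums and tensor products of these resolutions give \eqref{eqn: right resolution} with \(-L\) nef for every summand \(L\). In this case we can take \(H_0=0\).

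Now let \(D\), \(f\) and \(H\) be as in the statement, with \(\Var(f)>0\). For \(I\subset\{1,\dots,\ell\}\), write \(D_I:=\sum_{i\in I}D_i\). The finitely many divisors \(D_I-L\), with \(I\ne\emptyset\) and \(L\in\mathcal S\), are ample. Choose \(\epsilon>0\) such that all \(D_I-L-\epsilon H\) are ample, and take the model given by Lemma \ref{lem: model}. Then \(A+h^*(D_I-L)\) is ample, so Theorem \ref{thm: AN} (1) gives
\begin{equation}
\label{eqn: obstruction}
H^q\left(W,\F^p\otimes h^*L(-D_I)\right)=0\quad\text{for }p+q<n+m,\ I\ne\emptyset,\ L\in\mathcal S.
\end{equation}

By Theorem \ref{thm: nonvanishing}, there is \(0\le j\le n\) with
\begin{equation}
\label{eqn: log class}
H^j\left(W,\F^{n-j}\otimes h^*\Sym^j\Omega_Y(\log D)\right)\ne0.
\end{equation}
We resolve the coefficient bundle, in the manner of the classical vanishing theorems for symmetric differentials \cite{BR90, Schneider92}. Pull back the residue sequence
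\[
0\to\Omega_Y\to\Omega_Y(\log D)\to\bigoplus_i\O_{D_i}\to0
\]
along \(\O_Y^{\oplus\ell}\to\bigoplus_i\O_{D_i}\). This gives a vector bundle \(\mathcal V\) and two exact sequences
\begin{gather*}
0\to\Omega_Y\to\mathcal V\to\O_Y^{\oplus\ell}\to0,\\
0\to\bigoplus_i\O_Y(-D_i)\to\mathcal V\to\Omega_Y(\log D)\to0.
\end{gather*}
The second sequence gives a Koszul resolution of \(\Sym^j\Omega_Y(\log D)\), whose term in degree \(-k\) is
\[
\bigoplus_{|I|=k}\Sym^{j-k}\mathcal V\otimes\O_Y(-D_I),\qquad 0\le k\le\min\{j,\ell\}.
\]
By the first sequence, \(\Sym^{j-k}\mathcal V\) is filtered by direct sums of copies of \(\Sym^b\Omega_Y\) with \(b\le j-k\). All of these sequences consist of vector bundles, so they remain exact on \(W\). Thus \eqref{eqn: log class} implies
\begin{equation}
\label{eqn: class}
H^{j+k}\left(W,\F^{n-j}\otimes h^*\left(\Sym^b\Omega_Y\otimes\O_Y(-D_I)\right)\right)\ne0
\end{equation}
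for some \(b\le n\) and some \(I\) with \(k=|I|\le\min\{n,\ell\}\).

Suppose \(I\ne\emptyset\). By \eqref{eqn: right resolution}, there are \(0\le i\le j+k\le2n\) and a summand \(L\) of \(\mathcal L_b^i\) such that
\[
H^{j+k-i}\left(W,\F^{n-j}\otimes h^*L(-D_I)\right)\ne0.
\]
The total degree is \(n+k-i\), which is less than \(n+m\) because \(k\le\min\{n,\ell\}<m\). This contradicts \eqref{eqn: obstruction}.

Hence \(I=\emptyset\), and \eqref{eqn: class} allows us to apply Proposition \ref{prop: subsheaf} to \(\E=\Sym^b\Omega_Y\). This gives the subsheaf \(\I\) in (1) and (2). Finally, \(b\ge1\) because \(\O_Y\) has no subsheaf of positive degree.

\subsection{Proof of Theorem \ref{thm: projective space} and Corollary \ref{cor: singularities}}

For \(Y=\P^N\) we have \(H_0=0\), and every component of \(D\) is ample. Since \(\Sym^b\Omega_{\P^N}\) embeds in a direct sum of copies of \(\O(-b)\), it has no subsheaf of positive degree. Theorem \ref{thm: pole removal} (1) therefore gives \(\Var(f)=0\). For a smooth family of canonically polarized manifolds, this means that the moduli map is constant.

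For the corollary, let \(D\) be the divisorial part of the discriminant. Suppose the locus where \(D\) fails to have simple normal crossings is empty or has codimension at least \(n+2\). A general linear subspace \(P\cong\P^{n+1}\) avoids this locus, and \(D|_P\) has simple normal crossings. By Bertini's theorem, \(f^{-1}(P)\to P\) is a family of \(n\)-folds of general type, smooth in codimension one over \(P\setminus D\). Its variation is positive, since \(P\) contains two general points of \(\P^N\). This contradicts Theorem \ref{thm: projective space}.

\subsection{Proof of Theorem \ref{thm: general base}}

If \(\Var(f)=\dim Y\), Theorem \ref{thm: pole removal} (2) gives a subsheaf \(\I\subset\Sym^b\Omega_Y\) of rank \(r>0\) with big determinant, and hence an inclusion \(\det\I\subset\Omega_Y^{\otimes br}\). By Campana--P\u aun \cite[Theorem 7.11]{CP19}, a smooth projective variety is of general type if some tensor power of its cotangent bundle contains a big line bundle. This proves (1).

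If \(-K_Y\) is nef, Ou's theorem \cite{Ou23} says that every torsion free quotient of the tangent bundle of \(Y\) has nonnegative degree with respect to any ample divisor \(H\). In other words, the maximal slope \(\mu_{\max}(\Omega_Y)\) is at most zero. In characteristic zero,
\[
\mu_{\max}(\Sym^b\Omega_Y)\le b\,\mu_{\max}(\Omega_Y)\le0.
\]
Theorem \ref{thm: pole removal} (1) then forces \(\Var(f)=0\), which proves (2).

\section{Examples and further remarks}
\label{sec: examples}

We give two examples showing that the assumptions on \(D\) cannot be omitted.

\begin{ex}[Discriminant with triple points]
The smooth projective models of the curves
\[
y^5=x(x-1)(x-s)(x-t)
\]
form a smooth family of genus \(6\) and variation \(2\) over the locus \(st(s-1)(t-1)(s-t)\ne0\) in \(\mathbb A^2\). The complement of this locus in \(\P^2\) consists of six lines, which have normal crossings except at four triple points. Thus Theorem \ref{thm: projective space} fails if ordinary triple points are allowed, and the bound in Corollary \ref{cor: singularities} is attained for \(n=1\).
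\end{ex}

\begin{ex}[Discriminant with nef components]
The curves \(y^5=x(x-1)(x-t)\) give a non-isotrivial smooth family of genus \(4\) over \(\P^1\setminus\{0,1,\infty\}\). Pull it back to \(\P^1\times\P^{m-1}\), with \(m\ge2\). The discriminant is smooth, its components are nef, and \(n=1<m\), but the variation is positive. So ampleness of the components cannot be weakened to nefness in Theorem \ref{thm: pole removal}.
\end{ex}

We end with the part of Question \ref{ques: VZ} that the method does not reach.

\begin{rmk}
\label{rmk: range}
Sections \ref{sec: nonvanishing} and \ref{sec: positivity} hold for all \(n\), \(m\) and \(\ell\). The inequality \(\min\{n,\ell\}<m\) is used only to exclude the terms with \(|I|\ge m\) in \eqref{eqn: class}. These terms have total degree at least \(\dim W\), where Theorem \ref{thm: AN} (1) gives no vanishing. The first case of Question \ref{ques: VZ} covered by neither Theorem \ref{thm: VZ} nor Theorem \ref{thm: projective space} is that of families of surfaces over \(\P^2\), for instance over the complement of five lines in general position.
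\end{rmk}

\end{document}
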